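\documentclass{amsproc}
\usepackage{amssymb}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\F{{\mathbb F}}
\def\cC{{\mathcal C}}
\def\cA{{\mathcal A}}
\def\be{{\mathbf e}}
\def\hgt{{\rm ht}}
\def\conv{{\rm conv}}
\newcommand{\fl}[1]{\left\lfloor #1 \right\rfloor}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{ques}[theorem]{Question}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Lattice polytopes with a given volume and degree]
{The maximal dimension of lattice polytopes with a given volume and degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\nu(V,d)$ be the largest dimension of a lattice polytope of normalized volume $V$ and degree $d$ which is not a lattice pyramid. Batyrev proved that this number is finite, and Nill that it is less than $(V-1)(2d+1)$. We give a closed formula for $\nu(V,d)$. It holds whenever $V\geq 3d$, and for all $d\geq2$ if $V$ is cubefree or divisible by $4$. In the remaining cases it can fail, but by less than $\log_3V$. The optimal bound for polytopes of volume at most $V$ follows without exceptions. In particular, every lattice polytope of dimension $n>\max\{V,4d-2\}$ is a lattice pyramid. We also find the optimal bound in terms of the number of vertices, and a linear bound in the Cayley decomposition theorem.
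\end{abstract}

\maketitle

\section{Introduction}

Consider a lattice polytope $\Delta\subset\R^n$ of dimension $n$ and its $h^*$-polynomial
\[ \sum_i h^*_it^i=(1-t)^{n+1}\sum_{k\geq0}|k\Delta\cap\Z^n|\,t^k. \]
The $h_i^*$ are nonnegative integers with $h^*_0=1$ and $h_1^*=|\Delta\cap\Z^n|-n-1$. Their sum is $V=n!\,{\rm vol}(\Delta)$, which we simply call the {\em volume} of $\Delta$. The degree $d$ of this polynomial is the {\em degree} of $\Delta$. By Ehrhart reciprocity, $(n+1-d)\Delta$ is the first multiple of $\Delta$ with interior lattice points, and it has $h^*_d$ of them.

We call $\Delta$ a {\em pyramid} if it is $AGL(n,\Z)$-equivalent to $\Pi(\Delta')=\conv(\Delta'\times\{0\},\be_n)$ for a lattice polytope $\Delta'\subset\R^{n-1}$. We call $\Delta$ {\em spanning} if its lattice points affinely generate $\Z^n$.

\begin{dfn}
For $V\geq2$ and $d\geq1$, let $\nu(V,d)$ be the largest dimension of a lattice polytope of volume $V$ and degree $d$ which is not a pyramid.
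\end{dfn}

\begin{rem}
Batyrev \cite{Ba} proved that $\nu(V,d)<4d\binom{2d+V-1}{2d}$. Nill \cite{Ni1} improved this to $\nu(V,d)<(V-1)(2d+1)$, and showed that a simplex which is not a pyramid has $n\leq 4d-2$. The sharp bound for simplices of degree $d$ is due to Higashitani \cite{Hi}. A bound of order $V+d$ can be obtained by combining Nill's result on simplices with an inequality of Nill and Padrol \cite{NP} for point configurations. The classification in \cite{BN} gives $\nu(V,1)=V$. For Gorenstein polytopes the sharp bound is $3d-1$ (see \cite{Ni2,KN}).
\end{rem}

\begin{dfn}
For a prime power $q=p^j>1$ and a real number $h\geq0$ we put
\[ E_q(h):=\sum_{i=1}^{j-1}\left(\fl{\frac h{p^i}}+\fl{\frac h{p^i}+\frac1p}\right). \]
This number depends only on $\fl h$. Let $V,d\geq2$. If $q$ divides $V$, we put
\[ T_q:=\frac Vq-1+E_q(d_q),\qquad d_q:=\begin{cases} d&\text{if } q=V,\\ d-1&\text{if } q<V.\end{cases} \]
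Finally,
\[ \mu(V,d):=2d-1+\max\left\{\fl{\frac Vd},\ \max_q T_q\right\}, \]
where $q>1$ runs over the prime powers dividing $V$, and the term $\fl{V/d}$ is omitted if $V=d$.

The pair $(V,d)$ is {\em exceptional} if $V<3d$, the number $V$ is not squarefree, and the least prime $p$ with $p^2\mid V$ is odd and satisfies $p^3\mid V$.
\end{dfn}

Our main result is the following.

\begin{theorem}\label{main}
Let $V,d\geq2$. If $(V,d)$ is not exceptional, then
\[ \nu(V,d)=\mu(V,d). \]
If $(V,d)$ is exceptional and $k$ is the exponent of $p$ in $V$, then
\[ \mu(V,d)\leq\nu(V,d)\leq\mu(V,d)+k-2. \]
\end{theorem}

We do not determine $\nu(V,d)$ for all exceptional pairs, and \ref{125} shows that the equality $\nu=\mu$ can fail for them. They play no role if one prescribes an upper bound for the volume (see \ref{atmost}).

The same method gives two results which do not involve the volume. Nill \cite{Ni1} proved that a polytope with $n+1+c$ vertices which is not a pyramid satisfies $n\leq c(2d+1)+4d-2$. We obtain the optimal form of this inequality. Let $s_2(m)$ be the sum of the binary digits of $m$.

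\begin{theorem}\label{vert}
Let $\Delta$ be an $n$-dimensional lattice polytope of degree $d$ with $n+1+c$ vertices, $c\geq1$. If $\Delta$ is not a pyramid, then
\[ n\leq c+4d-3-s_2(d-1). \]
Equality occurs for all $c,d\geq1$.
\end{theorem}

One says that $\Delta$ is a {\em Cayley polytope of length $g$} if an integral affine map sends it onto a unimodular simplex with $g$ vertices. Haase, Nill and Payne \cite{HNP} showed that one can take $g\geq n+1-(d^2+19d-4)/2$. Dickenstein and Nill \cite{DN} conjectured that one can take $g\geq n+1-2d$, which is false for some non-spanning simplices \cite{Hi}.

\begin{theorem}\label{cayley}
An $n$-dimensional lattice polytope of degree $d\geq1$ is a Cayley polytope of length at least $n+3-6d$. If it is spanning, then it is a Cayley polytope of length at least $n+1-2d$.
\end{theorem}

\section{Some applications}

We first derive simpler statements from Theorem \ref{main}. One has $\fl y+\fl{y+1/p}\leq\fl{2y}$, with equality for $p=2$. Hence $E_{2^j}(h)=\sum_{i=0}^{j-2}\fl{h/2^i}$, and for $q=p^j$
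\begin{equation}\label{convex}
T_q+1\leq\frac Vq+\sum_{i=1}^{j-1}\frac{2d}{p^i}=\frac pq\cdot\frac Vp+\Big(1-\frac pq\Big)\frac{2d}{p-1}\leq\max\Big\{\frac Vp,\frac{2d}{p-1}\Big\}.
\end{equation}

\begin{coro}\label{large}
Let $V,d\geq2$ and let $p_0$ be the least prime factor of $V$. If $V\geq4d$, or if $V$ is squarefree and $V\neq d$, then
\[ \nu(V,d)=2d-1+\max\{\fl{V/d},\ V/p_0-1\}. \]
Moreover, $\nu(V,2)=\fl{V/2}+3$ for all $V\geq3$.
\end{coro}

\begin{proof}
These pairs are not exceptional, and $T_p=V/p-1$ for a prime $p$. If $V\geq4d$, then \eqref{convex} gives $T_{p^j}\leq T_p$. For $d=2$ only $V=4$ remains, where $T_2=1$ and $T_4=2$.
\end{proof}

\begin{coro}\label{atmost}
Let $V\geq2$, $d\geq3$ and $l=\fl{\log_2V}$. The largest dimension of a lattice polytope of degree $d$ and volume at most $V$ which is not a pyramid equals $2d-1+\max\{M_1,\ldots,M_l\}$, where
\[ M_j=\fl{\frac V{2^j}}-1+\sum_{i=0}^{j-2}\fl{\frac{d-1}{2^i}}\quad(j<l),\qquad M_l=\sum_{i=0}^{l-2}\fl{\frac d{2^i}}. \]
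\end{coro}

\begin{proof}
The number $M_j$ is the term $T_{2^j}$ for the volume $2^j\fl{V/2^j}$. This gives the lower bound.

Now consider the terms defining $\mu(V',d)$ for some $2\leq V'\leq V$. The term $T_{2^j}$ is at most $M_j$ or $M_l$. The term $\fl{V'/d}$, if present, and the terms $T_p$ with $p$ prime are at most $M_1=\fl{V/2}-1$. For the other odd prime powers $q$ we have $E_q(d)<d$, so $T_q\leq\fl{V'/4}+d-2\leq M_2$. This settles the case where $(V',d)$ is not exceptional.

If $(V',d)$ is exceptional, then $3^k\leq V'<3d$ and $4\nmid V'$. By \eqref{convex}, all terms except $T_2$ are at most $d-1$. Since $k-2\leq\fl{V'/4}-1$, they remain at most $M_2$ after adding $k-2$. If $T_2$ occurs, then $V'\geq2\cdot3^k\geq12k$, and $T_2+k-2\leq V'/4+V'/3-3<M_2$.
\end{proof}

\begin{coro}
A lattice polytope of volume $V$, degree $d\geq1$ and dimension
\[ n>\max\{V,\ 4d-2\} \]
is a pyramid.
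\end{coro}

\begin{proof}
For $d\geq3$, \ref{atmost} and \eqref{convex} give $\nu(V,d)\leq2d-2+\max\{V/2,2d\}$. For $d\leq2$ we use $\nu(V,2)\leq\fl{V/2}+3$ and $\nu(V,1)=V$.
\end{proof}

Following \cite{Ba}, let $C(V,d,n)$ count the $n$-dimensional lattice polytopes of volume $V$ and degree $d$ up to $AGL(n,\Z)$.

\begin{coro}
If $V,d\geq2$ and $(V,d)$ is not exceptional, then the nondecreasing sequence $C(V,d,n)$ reaches its final value exactly at $n=\mu(V,d)$.
\end{coro}

\begin{proof}
By \cite{Ba}, the map $\Pi$ is injective on equivalence classes. So the difference $C(V,d,n)-C(V,d,n-1)$ counts the classes which are not pyramids.
\end{proof}

\section{The proof}

We attach to $\Delta$ a compact abelian group. Its group of components is studied by methods of coding theory, and its identity component by an idea from the theory of dual defective toric varieties. Throughout we write
\[ e=e(\Delta):=n+1-2d. \]

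Place $\Delta$ at height $1$ in $\R^{n+1}$ and let $\sigma$ be the cone over it. Let $A$ be a set of $m=n+1+c$ lattice points of $\Delta$ containing all vertices, and let $L\subset\R^A$ be the $c$-dimensional space of linear relations among them.

\begin{dfn}
We put
\[ G:=\Big\{x\in(\R/\Z)^A:\ \sum_{a\in A}x_aa\in\Z^{n+1}\Big\},\qquad \hgt(x):=\sum_a\{x_a\}, \]
where $\{\cdot\}\in[0,1)$ is the fractional part. We call $\hgt(x)$ the {\em height} of $x$.
\end{dfn}

The identity component $G^0$ is the torus $L/(L\cap\Z^A)$, and $x\mapsto\sum x_aa$ induces an isomorphism $G/G^0\cong\Z^{n+1}/\Z A$. For $c=0$ one recovers the finite group of a lattice simplex (see \cite{BH}).

\begin{prop}\label{group}
(i) $\Delta$ is a pyramid if and only if some coordinate vanishes on $G$.

(ii) The maximum of $\hgt$ on $G$ equals $c+d$.

(iii) Every component of $G$ contains an element of height at most $d$.
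\end{prop}

\begin{proof}
(i) The coordinate $x_b$ vanishes on $G$ if and only if $\sum\lambda_aa\mapsto\lambda_b$ is a well-defined linear form which is integral on $\Z^{n+1}$. Such a form equals $1$ at $b$ and $0$ on $A\setminus\{b\}$. It exists exactly when $\Delta$ is a pyramid with apex $b$.

(ii) For $x\in G$, the point $\sum(1-\{x_a\})a$ is an interior lattice point of $\sigma$. Thus $m-\hgt(x)\geq n+1-d$. Conversely, write an interior lattice point of height $n+1-d$ as $\sum\lambda_aa$ with all $\lambda_a>0$, and let $x$ be the class of $-\lambda$. Then $1-\{x_a\}\leq\lambda_a$, so $m-\hgt(x)\leq n+1-d$.

(iii) Choose $c$ coordinates which are independent on $L$. Every component contains an element $x$ on which they vanish. Let $v\in L$ have these coordinates equal to $-1$. Then $\lim_{t\to+0}\hgt(x+tv)\geq\hgt(x)+c$, and we apply (ii).
\end{proof}

\begin{dfn}
A {\em code} of length $l\geq0$ is a finite subgroup $\cC\subset(\R/\Z)^l$ on which no coordinate vanishes identically. Its {\em height} is $h:=\max_{x\in\cC}\hgt(x)$, and its {\em excess} is $\varepsilon:=l-2h$. These numbers need not be integers.
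\end{dfn}

Let $A'$ be the set of those $a\in A$ for which $x_a$ does not vanish on $L$. If $\Delta$ is not a pyramid, then the projection of $G$ to the coordinates in $A\setminus A'$ is a code $\cC_\Delta$, whose order divides $[\Z^{n+1}:\Z A]$.

\begin{prop}\label{reduce}
Assume that $\Delta$ is not a pyramid, and let $\cC_\Delta$ have height $h$ and excess $\varepsilon$. Then $e\leq c+\fl\varepsilon$ and $h\leq d$. If $c\geq1$, then $h<d$.
\end{prop}

For $A=A'$ the inequality $e\leq c$ also follows from \cite{NP}.

\begin{proof}
On a component of $G$, the coordinates in $A'$ are uniformly distributed and the others are constant. Averaging \ref{group}(ii) over a suitable component, we get $|A'|/2+h\leq c+d$. This is equivalent to $e\leq c+\varepsilon$. The inequality $h\leq d$ follows from \ref{group}(iii).

Suppose that $h=d$ and $c\geq1$. By \ref{group}(iii), some $x\in G$ of height $d$ vanishes on $A'$. The set $A'$ has the same relations as $A$, so $\conv(A')$ has $h_1^*>0$ and positive degree. By \ref{group}(ii) for this polytope, some $y\in G$ supported on $A'$ has height at least $c+1$. Then $\hgt(x+y)>c+d$, a contradiction.
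\end{proof}

For $q=p^j$ with $j\geq2$ we put
\[ F_q(h):=\fl{\frac hp}+\fl{\frac{h+1}p}+\sum_{i=2}^{j-1}\fl{\frac{2h}{p^i}}. \]
Thus $F_q=E_q$ if $p=2$ or $j=2$.

\begin{prop}\label{codes}
Let $\cC$ be a code of height $h$ and excess $\varepsilon$.

(i) If $|\cC|$ is squarefree, then $\varepsilon\leq0$.

(ii) Let $q=p^j$ with $j\geq2$. If $|\cC|$ is divisible neither by $p^{j+1}$ nor by the square of a prime $r<p$, then $\fl\varepsilon\leq F_q(h)$.

(iii) If moreover $p=2$ and $|\cC|$ is not a power of $2$, then $\fl\varepsilon\leq F_q(h-\frac12)$.
\end{prop}

\begin{proof}
The {\em weight} of $x\in\cC$ is the number of its nonzero coordinates. It equals $\hgt(x)+\hgt(-x)\leq2h$. So every element has at least $\varepsilon$ zeros.

{\em Step 1.} We start with the residual code argument, used for simplices in \cite{Ni1,Hi}. Consider a code of order $r^k>1$ with $r$ prime. Let $x$ be an element of maximal weight $w$, with zero set $Z$. On any coset $y+\langle x\rangle$, each coordinate outside $Z$ is nonzero with frequency at least $1-1/r$. Hence $y$ has at most $w/r$ nonzero coordinates in $Z$. So the projection to $Z$ is a code of order at most $r^{k-1}$ and of maximal weight $u\leq w/r$. In particular, $Z=\emptyset$ if $k=1$. By induction,
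\begin{equation}\label{residual}
|Z|\leq u+\sum_{i=2}^{k-1}\fl{w/r^i},\qquad\text{and hence}\qquad (r-1)|Z|<w.
\end{equation}

{\em Step 2.} Regard the coordinates as characters of $\cC$. For a prime $r$, let $I_r$ be the set of coordinates whose order has $r$ as its largest prime factor. The Sylow subgroup $\cC_r$ projects to a code on $I_r$. Choose $x_r\in\cC_r$ of maximal weight $w_r$ on $I_r$, and let $Z_r$ be its zero set in $I_r$. Put $x=\sum x_r$ and $Z=\bigcup Z_r$. Each $x_r$ is a multiple of $x$, so $x$ has no zeros outside $Z$. Therefore
\[ \sum_r w_r\leq2h,\qquad\varepsilon\leq|Z|. \]
In case (i) we have $Z=\emptyset$, as required.

In case (ii) we have $Z_r=\emptyset$ for $r<p$. Choose $y_p\in\cC_p$ of maximal weight $u_p$ on $Z_p$, and put $t=u_p+\sum_{r>p}|Z_r|$. By Step 1,
\begin{equation}\label{tz}
|Z|\leq t+\sum_{i=2}^{j-1}\fl{w_p/p^i},\qquad pt\leq2h.
\end{equation}
If $|\cC|$ has a prime factor greater than $p$, then $I_r\neq\emptyset$ for some $r>p$. In this case \eqref{residual} gives $pt\leq2h-1$ and $w_p\leq2h-1$. Since $\fl{h/2}+\fl{(h+1)/2}=\fl h$, this proves (ii) for $p=2$, and (iii).

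{\em Step 3.} Let $p$ be odd and $\phi=\fl{h/p}+\fl{(h+1)/p}$. We have $t\leq\fl{2h/p}\leq\phi+1$, so \eqref{tz} suffices if $\varepsilon<|Z|$. Assume that $\varepsilon=|Z|$. Then $x$ vanishes on $Z$, and exactly $2h$ coordinates lie outside $Z$. We show that $t\leq\phi$.

If $|Z_r|\geq p$ for some $r>p$, then $w_r>(p+1)|Z_r|\geq p|Z_r|+p$. So $p(t+1)\leq2h$, and we are done. Otherwise $|Z_r|<r$ for all $r>p$. Each coordinate in $Z_r$ vanishes on at most $|\cC_r|/r$ elements of $\cC_r$, so some $y_r\in\cC_r$ has no zeros in $Z_r$. Then $y=\sum_{r\geq p}y_r$ has weight $u\geq t$ on $Z$.

Write $\hgt_Z$ for the height of the projection to $Z$. After replacing $y$ by another generator of $\langle y\rangle$ we may assume that
\begin{equation}\label{odd}
\hgt_Z(y)\geq\frac u2\quad(u\text{ even}),\qquad \hgt_Z(y)\geq\frac{u+1}2-\frac1p\quad(u\text{ odd}).
\end{equation}
For even $u$, one of $\pm y$ will do. For odd $u$, note that the order of $\hgt_Z(y)$ in $\R/\Z$ is $1$ or at least $p$. So we can arrange that $\hgt_Z(y)=a-\eta$ with $a\in\Z$ and $0\leq\eta\leq1/p$. Then $\hgt_Z(-y)=u-a+\eta$, and one of $a$, $u-a$ is at least $(u+1)/2$.

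Put $S=\bigcup_{r<p}I_r$, $x^+=\sum_{r\geq p}x_r$ and $x^-=\pm\sum_{r<p}x_r$. Since $x^-$ has no zeros in $S$, we can choose its sign so that $\hgt_S(x^-)\geq|S|/2$. We average the height over the coset $x^-+y+\langle x^+\rangle$. Both $y$ and $x^+$ vanish on $S$, and both $x^-$ and $x^+$ vanish on $Z$. Every other coordinate runs through a coset of a subgroup of order at least $p$, so its mean is at least $(1-1/p)/2$. Hence
\[ h\geq2h\cdot\frac{1-1/p}2+\hgt_Z(y), \]
that is, $\hgt_Z(y)\leq h/p$. By \eqref{odd}, we get $u/2\leq\fl{h/p}$ for even $u$. For odd $u$ we get $(u-1)/2\leq\fl{h/p}$ and $(u+1)/2\leq\fl{(h+1)/p}$. In both cases $t\leq u\leq\phi$.
\end{proof}

We turn to the identity component. Let $b_1,\ldots,b_m$ be nonzero linear forms on a real vector space. Their {\em Hessian rank} is the rank of the quadratic form
\[ Q_x(v):=\sum_i\frac{b_i(v)^2}{b_i(x)} \]
for general $x$. The next statement is the key to the spanning case. The induction in its proof follows the non-splitting flags of Curran and Cattani \cite{CC}.

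\begin{prop}\label{osc}
Let $b_1,\ldots,b_m$ be nonzero integral linear forms on $\R^c$ of Hessian rank $R$, and let $f(x)=\sum_i\{b_i(x)+\theta_i\}$ with $\theta_i\in\R$. Call $x$ {\em regular} if no $b_i(x)+\theta_i$ is an integer. Then $\sup f-\inf f\geq R$ on the set of regular points.
\end{prop}

\begin{proof}
We use induction on $c$, and may assume that $R\geq1$. Choose an $R$-dimensional subspace $U$ on which $Q_x$ is nondegenerate for general $x$. The rational function $\det(Q_x|_U)$ is homogeneous of degree $-R$. So it has a pole along a hyperplane $H=\ker\ell$, where $\ell$ is a primitive integral form proportional to some $b_i$. Let $J$ be the set of all $i$ with $b_i=s_i\ell$, $s_i\in\Z$, and put $s=\sum_Js_i$. Then
\[ Q_x=\frac s{\ell(x)}\,\ell^2+Q'_x,\qquad f(x)=g(\ell(x))+f'(x), \]
where $Q'_x$ and $f'$ collect the terms with $i\notin J$. The pole forces $s\neq0$ and $\ell|_U\neq0$. Its residue is a nonzero multiple of $\det(Q'_x|_{U\cap H})$. So the forms $b_i|_H$, $i\notin J$, have Hessian rank at least $R-1$.

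The function $g$ is periodic and piecewise linear with slope $s\neq0$. So it jumps at some $\tau$, and the jump is a nonzero integer. By induction, $\sup f'-\inf f'\geq R-1$ on those points of the hyperplane $\ell=\tau$ which are regular for $f'$. At such a point $f'$ is continuous, and both numbers $f'(x)+g(\tau\pm0)$ are limits of values of $f$ at regular points. The claim follows.
\end{proof}

The following statement is a Gale dual form of the description of the dual defect by Furukawa and Ito \cite{FI} (see also \cite{CD}). We include a direct proof.

\begin{prop}\label{part}
Let $L\subset\R^m$ be a subspace of dimension $c$ on which $\sum x_i=0$ and on which no coordinate vanishes identically. Let $R$ be the Hessian rank of the coordinates on $L$. Then there is a partition of the coordinates into blocks $A_1,\ldots,A_g$ such that
\[ \sum_{i\in A_j}x_i=0\ \text{ on }L\quad(1\leq j\leq g),\qquad\sum_{j=1}^g(\rho_j-1)=R, \]
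where $\rho_j$ is the dimension of the projection of $L$ to $\R^{A_j}$. In particular, $g\geq c-R$.
\end{prop}

\begin{proof}
We multiply vectors of $\R^m$ coordinatewise and put $W=L^\perp$. Let $\Omega\subset L$ be the Zariski open set where $Q_x$ is defined and has rank $R$. For $x\in\Omega$ put
\[ N_x=\{r\in W:\ rx\in L\}. \]
Then $1\in N_x$, and $xN_x$ is the radical of $Q_x$. So the $N_x$ form a vector bundle of rank $c-R$ on $\Omega$.

Let $r=r(x)$ be a smooth local section. We claim that $r^k\in W$ for all $k\geq1$. Differentiating $rx\in L$ in a direction $y\in L$ gives $ry+x\,\partial_yr\in L$. If $r^k\in W$ identically, then also $r^{k-1}\partial_yr\in W$, and
\[ 0=\langle r^k,ry+x\,\partial_yr\rangle=\langle r^{k+1},y\rangle+\langle r^{k-1}\partial_yr,rx\rangle=\langle r^{k+1},y\rangle. \]
This proves the claim. The subalgebra $\cA_x$ generated by $N_x$ consists of the vectors which are constant on the blocks of some partition. It is spanned by the powers of one general element of $N_x$. Hence $\cA_x\subset W$.

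There are finitely many partitions, so $\cA_x$ equals a fixed algebra $\cA$ for $x$ in a Zariski dense set. Let $A_1,\ldots,A_g$ be its blocks. The first assertion just says that $\cA\subset W$.

For $y\in L$ consider the linear map $\psi_y\colon\cA\to\R^m/L$, $r\mapsto ry$. Choose $x$ in our dense set such that $\psi_x$ has maximal rank. Then $\ker\psi_x=N_x$. Moreover $\psi_y(\ker\psi_x)\subset{\rm im}\,\psi_x$ for all $y\in L$, for otherwise $\psi_{x+ty}$ would have larger rank for small $t\neq0$. Thus $L+\cA x$ is stable under multiplication by $N_x$, and hence by $\cA$. So it equals $\cA L$, the direct sum of the projections of $L$ to the blocks. Comparing dimensions, we get $c+g-(c-R)=\sum\rho_j$. Finally, $\sum\rho_j\geq c$.
\end{proof}

\begin{prop}\label{zono}
Let $v_1,\ldots,v_k$ be nonzero lattice vectors spanning a space $U$ of dimension $s$, and let $y$ be any point. If $Y=y+\sum_i(0,1)v_i$ contains a lattice point $u$, then it contains at least $k-2s+1$ lattice points.
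\end{prop}

\begin{proof}
Take a vertex $t$ of the polytope $\{t\in[0,1]^k:y+\sum t_iv_i=u\}$. The vectors indexed by $J=\{i:0<t_i<1\}$ are independent. Replacing $(y,v_i)$ by $(y+v_i,-v_i)$ does not change $Y$, so we may assume that $t_i=0$ for $i\notin J$.

Since $Y-u$ is a neighbourhood of $0$ in $U$, the $v_i$ with $i\notin J$ positively span the quotient $U/\langle v_j:j\in J\rangle$. By Steinitz's theorem, at most $2(s-|J|)$ of them already do so. Together with $J$ they form a set $I$ with $|I|\leq2s$. Adding to $t$ a small relation which is supported on $I$ and positive on $I\setminus J$, we see that $u\in Y_I:=y+\sum_{i\in I}(0,1)v_i$.

The set $Y_I$ is open in $y+U$. So for $i\notin I$ the set $Y_{I\cup\{i\}}$ contains $Y_I\cup(Y_I+v_i)$, and has more lattice points than $Y_I$. We add the remaining indices one by one.
\end{proof}

\begin{rem}\label{law}
Let $v_1,\ldots,v_k\in\Z^d$ be nonzero vectors which span $\R^d$, each of which occurs in a linear relation. The Lawrence polytope
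\[ \Lambda(v_1,\ldots,v_k):=\conv\{(0,\be_i),(v_i,\be_i):1\leq i\leq k\}\subset\R^d\times\R^k \]
has dimension $d+k-1$. It is not a pyramid, because each vertex occurs in an affine relation. The last $k$ coordinates of an interior lattice point of its cone are positive integers. If $\sum t_iv_i=0$ with all $t_i\notin\Z$, then $(\sum\{t_i\}v_i,1,\ldots,1)$ is such a point. So the degree is $d$, and $e=k-d$.

The fibre over a point $(t_i)$ of the standard simplex is a zonotope of euclidean volume $\sum_{|I|=d}|\det(v_i)_{i\in I}|\prod_{i\in I}t_i$. Integration gives
\[ V=\sum_{|I|=d}|\det(v_i)_{i\in I}|. \]
For example, the prism $P_k:=\Lambda(1,\ldots,1)$, $k\geq2$, has degree $1$, volume $k$ and $e=k-1$.
\end{rem}

We need two known results. The first is due to Hofscheier, Katth\"an and Nill \cite[Theorem 1.4]{HKN}: a spanning polytope of degree $d$ has $h_i^*\geq h_1^*$ for $1\leq i<d$. The second is due to Dinolt \cite{Di} and Murty \cite{Mu}: a connected matroid of rank $d$ on $c+d$ elements has at least $cd+1$ bases.

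\begin{prop}\label{span}
Let $\Delta$ be a spanning polytope of degree $d\geq2$ which is not a pyramid. Then $V>d$. Moreover $V\geq de$, unless $V=8$ and $d=e=3$.
\end{prop}

\begin{proof}
Let $A$ consist of all lattice points of $\Delta$. Then $c=h_1^*$ and $G=G^0$. By \ref{group}(i), no coordinate vanishes on $L$, so $c\geq1$. By \cite{HKN},
\begin{equation}\label{hkn}
V\geq1+(d-1)c+h_d^*>d.
\end{equation}
Put $D=c-e=2(c+d)-m$. For regular $x\in L$ we have $\hgt(x)+\hgt(-x)=m$, so
\begin{equation}\label{range}
c+d-D\leq\hgt(x)\leq c+d.
\end{equation}
In particular $D\geq0$. Call $\{a,a'\}\subset A$ a {\em pair} if $x_a+x_{a'}=0$ on $L$. In that case some linear form equals $1$ on the pair and $0$ on the rest of $A$. This form is integral, because $A$ generates $\Z^{n+1}$.

{\em Case $D\geq1$.} By \eqref{range}, \ref{osc} and \ref{part}, there is a partition of $A$ as in \ref{part} with $\sum(\rho_j-1)\leq D$. Let $\{a_i,a_i'\}$, $1\leq i\leq k$, be its blocks of size two; they are pairs. All other blocks have at least three elements, and we call them {\em large}. Let $\rho$ be the rank on $L$ of the coordinates in all large blocks, and $\rho'$ the rank of those in large blocks with $\rho_j=1$. Then
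\begin{equation}\label{rho}
\rho\leq\rho'+\sum_{\rho_j\geq2}\rho_j\leq\rho'+2D.
\end{equation}
Let $s$ be the rank of the vectors $v_i=a_i-a_i'$. Their relations correspond to the elements of $L$ vanishing on all large blocks. Hence $k-s=c-\rho$.

On a large block with $\rho_j=1$ the height is an integer depending on a single linear form. Its values at regular points $x$ and $-x$ add up to at least $3$. So it is at least $2$ when this form lies in a suitable open interval. Choose $\rho'$ such blocks with independent forms, and $\rho-\rho'$ further coordinates in large blocks which complete them to an independent system. We can find a regular $x$ for which each chosen block has height at least $2$ and the further coordinates have fractional parts arbitrarily close to $1$. Each pair has height $1$. Therefore $c+d\geq k+2\rho'+(\rho-\rho')$, that is,
\begin{equation}\label{srho}
s+\rho'\leq d.
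\end{equation}

Let $u=\sum\lambda_aa$, with all $\lambda_a>0$, be an interior lattice point of $\sigma$ of minimal height. After adding a small general element of $L$, no $\lambda_a$ is an integer. By minimality all $\lambda_a<1$. The integers $\lambda_{a_i}+\lambda_{a_i'}$ must then equal $1$. Varying the $\lambda_{a_i}$ in $(0,1)$ with these sums fixed, we obtain a set $y+\sum(0,1)v_i$ which contains $u$ and lies in the interior of $(n+1-d)\Delta$. By \ref{zono}, \eqref{rho} and \eqref{srho},
\[ h_d^*\geq k-2s+1=c-\rho-s+1\geq c-2D-d+1. \]
Now \eqref{hkn} gives
\[ V\geq dc-2D-d+2=de+(d-2)(D-1)\geq de. \]

{\em Case $D=0$.} By \eqref{range}, the height is constant on regular points. Remove disjoint pairs from $A$ as long as possible. Suppose that a coordinate $s\ell$ remains, where $\ell$ is a primitive form, and take $|s|$ maximal for this $\ell$. Then $-s\ell$ does not remain, so the height jumps across the hyperplane $\ell=1/|s|$. This is impossible.

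So $A$ is a disjoint union of $k=c+d$ pairs $\{a_i,a_i'\}$. The corresponding integral forms identify $\Delta$ with $\Lambda(v_1,\ldots,v_k)$, where the $v_i=a_i-a_i'$ generate a lattice of rank $k-c=d$. The matroid of the $v_i$ has no loops and no coloops. Let its connected components have ranks $d_i\geq1$ and coranks $c_i\geq1$. By \ref{law} and \cite{Di,Mu}, we have $V\geq\prod(c_id_i+1)$. Since $e=c$, it remains to examine the inequality
\begin{equation}\label{prod}
\prod(c_id_i+1)\geq\Big(\sum c_i\Big)\Big(\sum d_i\Big).
\end{equation}

List the components with $c_id_i\geq2$ first. For one component \eqref{prod} is clear. For two, the difference of the two sides is $(c_1d_2-1)(c_2d_1-1)\geq0$. Adding a component to a collection with sums $\gamma,\delta\geq2$ multiplies the right side by $(1+c_i/\gamma)(1+d_i/\delta)$. This factor is at most $c_id_i+1$, unless $c_i=d_i=1$ and $\gamma=\delta=2$. So \eqref{prod} can fail only if $c_i=d_i=1$ for all $i$. It then reads $2^d\geq d^2$, which fails only for $d=3$. In that case $e=3$ and $V\geq8$.
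\end{proof}

It remains to construct extremal simplices. For $p=2$ they come from binary simplex codes, as in \cite{BH,Hi}.

\begin{prop}\label{simplex}
Let $q=p^j>1$, and let $d\geq(p-1)p^{j-2}$ be an integer. There is a lattice simplex of volume $q$ and degree $d$ with $e=E_q(d)$ which is not a pyramid.
\end{prop}

\begin{proof}
Let $\cC\subset(\R/\Z)^l$ be a code all of whose elements have integral height. Its preimage in $\R^l$ is a lattice. With respect to it, $\conv(\be_1,\ldots,\be_l)$ is a lattice simplex with $G=\cC$. Its volume is $|\cC|$. By \ref{group}, it is not a pyramid and its degree is the height of $\cC$.

We define $\cC$ by a list of nonzero linear forms on $\F_p^j$, identifying $\F_p$ with $\frac1p\Z/\Z$. Let $X_0,\ldots,X_{j-1}$ be the coordinates, and let $W_i$ be the span of $X_0,\ldots,X_i$. We use two kinds of lists.

The list $B_i$ contains two forms $\chi,-\chi$ from each line in $W_i$. Its length is $2(1+p+\cdots+p^i)$. Its height is $0$ at points which annihilate $W_i$, and $p^i$ elsewhere.

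The list $B_i'$, for $i\leq j-2$, consists of $W_i\setminus\{0\}$ and $X_{i+1}+W_i$. Its length $2p^{i+1}-1$ exceeds that of $p-1$ copies of $B_i$ by one. Its height lies in $\{0,p^i,\ldots,(p-1)p^i\}$ at points which annihilate $W_i$, and equals $(p-1)p^i$ elsewhere.

Write $d=\sum_{i=0}^{j-1}a_ip^i$ with $a_{j-1}\geq0$ and $0\leq a_i<p$ for $i\leq j-2$. For each $i$ take $a_i$ copies of $B_i$, but take one copy of $B_i'$ instead if $i\leq j-2$ and $a_i=p-1$. All heights are integers, and their maximum $d$ is attained where $X_0\neq0$. The length is
\[ 2\sum_{i=0}^{j-1}\fl{d/p^i}+|\{i\leq j-2:a_i=p-1\}|=2d+E_q(d). \]
By the assumption on $d$, one of $B_{j-1}$, $B'_{j-2}$ occurs. Hence $|\cC|=q$.
\end{proof}

Recall that the {\em free join} of two lattice polytopes is obtained by taking the product of their cones and of their lattices. The $h^*$-polynomials multiply, so the volumes multiply, while $d$ and $e$ add. By \ref{group}(i), the free join is not a pyramid if neither factor is.
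\medskip

{\sc Proof of Theorem \ref{main}.}
Since $n=2d-1+e$, we have to compare $e$ with $\fl{V/d}$ and the $T_q$.

{\em The lower bound.} Let $q=p^j$ divide $V$. If $d_q<(p-1)p^{j-2}$, then $E_q(d_q)\leq2d_q/(p-1)<q/p$. In this case $T_q\leq V/q+q/p-2\leq T_p$, and $q$ can be ignored. Otherwise take the simplex of volume $q$ and degree $d_q$ from \ref{simplex}. If $q<V$, form its free join with the prism $P_{V/q}$. The result has volume $V$, degree $d$ and $e=T_q$.

The term $\fl{V/d}$ matters only if $V>d$. Write $V=cd+r$ with $0\leq r<d$, and consider the $c+d$ vectors
\[ \be_1\ (c\text{ times}),\quad\be_2,\ \ldots,\ \be_d,\quad r\be_1+\be_2+\cdots+\be_d. \]
Each occurs in a relation, since $r>0$ or $c\geq2$. By \ref{law}, their Lawrence polytope has degree $d$, volume $cd+r$ and $e=c$. None of these polytopes is a pyramid, so $\nu(V,d)\geq\mu(V,d)$.

{\em The upper bound.} Assume that $\Delta$ is not a pyramid. Let $A$ consist of all its lattice points, and put $\iota=[\Z^{n+1}:\Z A]$. If $\iota=1$, we apply \ref{span}; note that $T_2=3$ for $V=8$.

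Let $\iota\geq2$. With respect to the lattice $\Z A$, the polytope has volume $V/\iota$ and $h_1^*=c$. So $\iota$ divides $V$, and $c\leq V/\iota-1$. If $\iota$ is squarefree, then \ref{reduce} and \ref{codes}(i) give $e\leq c\leq T_r$ for any prime $r\mid\iota$.

Otherwise let $p$ be the least prime with $p^2\mid V$. Let $j$ be the maximum of $2$ and the exponent of $p$ in $\iota$. Then $q=p^j$ divides $V$, and $q\leq\iota$. By \ref{reduce} and \ref{codes}(ii),
\begin{equation}\label{final}
e\leq c+F_q(h),\qquad c\leq V/q-1,\qquad h\leq d,
\end{equation}
where $h$ is the height of $\cC_\Delta$. We have $\fl h\leq d_q$, except when
\begin{equation}\label{special}
q<V,\qquad h=d,\qquad c=0,\qquad |\cC_\Delta|=\iota=V.
\end{equation}

Let $p=2$, so that $F_q=E_q$. In case \eqref{special}, the number $V$ is not a power of $2$, and \ref{codes}(iii) allows us to replace $h$ by $d-\frac12$ in \eqref{final}. Thus $e\leq T_q$ in all cases.

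Let $p$ be odd. For $y=(d-1)/p^i$ we have $d/p^i\leq\fl y+1$ and $d/p^i<\fl{y+1/p}+1$. So $\fl{2h/p^i}$ exceeds the $i$-th summand of $E_q(d_q)$ by at most $1$. Next, $\fl{h/p}+\fl{(h+1)/p}$ is at most the first summand of $E_q(d_q)$, except in case \eqref{special}. There it exceeds that summand by at most $1$, while $c\leq V/q-2$. Therefore
\[ e\leq T_q+j-2. \]
This proves the assertion for exceptional pairs, and also when $p^3\nmid V$. Finally, if $V\geq3d$, then $2d/(p-1)\leq V/p$. Since $F_q(h)\leq\sum_{i=1}^{j-1}2d/p^i$, the computation \eqref{convex} applied to \eqref{final} gives $e\leq V/p-1=T_p$.
\hfill$\Box$
\medskip

{\sc Proof of Theorem \ref{vert}.}
Let $A$ be the set of vertices. By \ref{reduce}, the code $\cC_\Delta$ has height less than $d$. Applying \ref{codes}(ii) with $p=2$ and $j$ large, we get
\[ e\leq c+\sum_{i\geq0}\fl{(d-1)/2^i}=c+2(d-1)-s_2(d-1). \]
This is the required inequality. For $d=1$ equality holds for $P_{c+1}$. For $d\geq2$ it holds for the free join of $P_{c+1}$ with the simplex of volume $2^j$ and degree $d-1$ from \ref{simplex}, where $2^{j-2}\leq d-1<2^{j-1}$.
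\hfill$\Box$
\medskip

{\sc Proof of Theorem \ref{cayley}.}
Let $A$ consist of all lattice points of $\Delta$. As in \eqref{range}, the height varies by at most $2(c+d)-|A'|$ on the regular points of $L\subset\R^{A'}$. So \ref{osc} and \ref{part} divide $A'$ into at least $|A'|-c-2d$ blocks. Adding the points of $A\setminus A'$ as singletons, we obtain a partition of $A$ into at least $m-c-2d=n+1-2d$ blocks $A_j$.

Each sum $\sum_{a\in A_j}x_a$ vanishes on $L$. So it defines a character $\chi_j$ of $G/G^0$, and there is a linear form $f_j$ equal to $1$ on $A_j$ and to $0$ on the rest of $A$. This form is integral if and only if $\chi_j=0$. If $\Delta$ is spanning, then all $f_j$ are integral, and they map $\Delta$ onto a unimodular simplex.

In general, the nonzero $\chi_j$ define a code of some length $l$. Its height is at most $d$, by \ref{group}(iii) and the subadditivity of the fractional part. The mean height of its elements is at least $l/4$, and the zero element has height $0$. Hence $l\leq4d-1$. The sum of the corresponding $l$ forms is integral, because the sum of all $f_j$ is. Merging these blocks into one leaves at least $n+3-6d$ blocks.
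\hfill$\Box$

\section{Some examples and questions}

The function $\nu(V,d)$ is not monotone in $V$. For $d=3$, Theorem \ref{main} gives
\[ \begin{array}{c|ccccccccccc}
V&2&3&4&5&6&7&8&9&10&11&12\\ \hline
\nu(V,3)&5&5&8&6&7&7&9&8&9&8&10
\end{array} \]
The exception in \ref{span} is realized by the free join of three unit squares. The next example shows that the exceptional pairs in Theorem \ref{main} cannot simply be dropped, and that the error $k-2$ occurs for $k=3$.

\begin{prop}\label{125}
One has $\mu(125,68)=165$ and $\nu(125,68)=166$.
\end{prop}

\begin{proof}
Here $T_5=24$ and $T_{25}=T_{125}=30$. So $\mu=165$ and $\nu\leq166$. Consider the following seven forms on $\F_5^2$, arranged in three groups:
\[ -X,\ -Y;\qquad X+Y,\ X+2Y,\ 3X+2Y;\qquad\pm(X+3Y). \]
Let $S$ be the sum of their values, taken in $\{0,\ldots,4\}$. We claim that $S\leq18$ everywhere.

The three groups contribute at most $8$, $10$ and $5$, and every point is a zero of one of the forms. If a form of the second or third group vanishes, then the bound for that group drops by $5$. If $X=0$ or $Y=0$, then the first group contributes at most $3$, except at $(1,0)$ and $(0,1)$, where $S=14$. This proves the claim.

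On $\F_5^3$ take the $35$ forms $\chi+tZ$, where $\chi$ is one of the seven forms and $t\in\F_5$, and four copies of the two forms $\pm Z$. The height equals $7\cdot2+4=18$ where $Z\neq0$, and $S$ where $Z=0$. Now add two copies of the list $B_2$ from the proof of \ref{simplex}. We get a code of order $125$, length $43+2\cdot62=167$ and height $18+2\cdot25=68$, with integral heights. The corresponding simplex has dimension $166$.
\end{proof}

For each $d$ there are only finitely many exceptional pairs, and there are none for $d\leq9$. We leave the following problem open.

\begin{ques}
What is $\nu(V,d)$ for the other exceptional pairs? In particular, is $\nu(V,d)-\mu(V,d)$ bounded?
\end{ques}

\end{document}
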